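\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumptions}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\title[Smooth interaction through hitting times: a short proof]{A short proof of the mean-field limit for neurons smoothly interacting through threshold hitting times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inglis and Talay introduced a network of noisy integrate-and-fire neurons coupled through smoothed spike trains. We give a short proof that its McKean-Vlasov limit is well posed and that the weighted empirical measures converge to it. Both facts follow from one inequality, obtained from Girsanov's theorem. The original hypothesis on the synaptic weights turns out to be insufficient for convergence, and we replace it with one that is necessary and sufficient.

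\vspace{5pt}
\noindent{\sc Keywords:} integrate-and-fire network; McKean-Vlasov equation; Girsanov's theorem; non-exchangeable particles; propagation of chaos.
\end{abstract}

\maketitle

\section{Introduction}

Mean-field limits of particles coupled through hitting times are delicate, because hitting times do not depend continuously on the noise. A well-known instance is the noisy integrate-and-fire network, in which a neuron that reaches a threshold is reset and excites the others. If the excitation is instantaneous, the limit equation may blow up \cite{CCP}; see \cite{DIRT,DIRT2} for its solvability and its particle approximation. Inglis and Talay \cite{IT} proposed a model in which spikes are smoothed on their way along the dendrite, and in which the synaptic weights and the diffusion coefficient need not be constant. A related model, with equal weights, common noise and refractory periods, is studied in \cite{HPRS1,HPRS2}.

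There are two main theorems in \cite{IT}. The first says that the limit equation is well posed, and is proved through a renewal formula and Bessel bridge estimates on first passage densities. The second says that the weighted empirical measures converge, and the argument goes through tightness, a nonlinear martingale problem and a crossing property of the limiting paths.

Our purpose is to replace all of this with a single estimate, Lemma \ref{key}. It bounds the error in a weighted average over the neurons by the largest weight plus the same weighted average of the errors in their input currents. Since the inputs are themselves such averages, Picard iteration gives the first theorem and Gronwall's lemma gives the second. We need less of the coefficients and of the initial law than \cite{IT}, and we obtain a rate.

One correction is unavoidable: \emph{the convergence theorem of \cite{IT} is false under the hypothesis on the weights as stated there} (Example \ref{ex}(iii)). We prove it when that hypothesis holds uniformly over the neurons, as it does in the examples of \cite{IT}, and more generally under the averaged condition \eqref{cond}. Proposition \ref{sharp} shows that \eqref{cond} is necessary. We therefore cover every family of weights for which the original theorem is true.

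The change of measure we use is well established. The fixed point argument follows Lacker \cite{L1,L2} and Han \cite{Han}. Inequality \eqref{BD} is the easy half of the formula of Bou\'e and Dupuis \cite{BD}. Changing the drift of only some of the particles is done in \cite{L1,JTT}, and playing entropy against a square-exponential moment is the idea of \cite{BV} and, for mean-field limits, of \cite{JW,Jabir}. Gaussian tails for spike counts are obtained, by another argument, in \cite{HPRS2}. For unequal weights the closest work is that of Lacker, Yeung and Zhou \cite{LYZ}. For diffusions without resets they prove sharp entropy bounds, involving the row maxima of the interaction matrix, by analyzing a hierarchy indexed by all sets of particles. We do not seek sharp entropy bounds, and we avoid the hierarchy by cutting each row of weights into its level sets. This step and the exact condition on the weights are the points that we have not seen elsewhere.

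Section \ref{sec:results} states the results, and Section \ref{sec:input} rewrites the model in terms of input currents. Well-posedness and the key estimate are proved in Section \ref{sec:wp}. Section \ref{sec:conv} proves convergence and then, separately, the necessity of \eqref{cond}. Section \ref{sec:end} concludes.

\vspace{0.3cm}
\noindent\textit{General notation:} We fix $T>0$. The space $\mathcal{C}([0,T])$ carries the uniform norm, $\mathcal{D}([0,T])$ carries the Skorohod topology, and $\mathcal{P}(\cdot)$ denotes probability measures with the weak topology. We write $\langle\mu,F\rangle=\int F\,d\mu$ and $x_+=\max\{x,0\}$. Inequalities between vectors are componentwise. The constant $C$ may change from line to line, but depends only on $T$ and on the coefficients $b,\sigma,G,H$. Numbered references to \cite{IT} are to its arXiv version.

\section{Main results}
\label{sec:results}

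On a filtered probability space satisfying the usual conditions, let $(W^1,\dots,W^N)$ be a standard Brownian motion, and let $U_0^1,\dots,U_0^N$ be independent $\mathcal{F}_0$-measurable copies of a random variable $U_0$. Given weights $J_{ij}\geq0$ with $S_i^N:=\sum_{j=1}^NJ_{ij}>0$, set
\[
p_{ij}:=\frac{J_{ij}}{S_i^N},\qquad \eps_i:=\max_{j\leq N}p_{ij},\qquad i,j\in\{1,\dots,N\}.
\]
Thus $P=(p_{ij})$ is a stochastic matrix and $\eps=(\eps_i)$ is a vector, both depending on $N$. The particle system of \cite{IT} is
\begin{equation}
\label{system}
U_t^i=U_0^i+H(t)+\int_0^tb(U_s^i)ds+\sum_{j=1}^Np_{ij}\int_0^tG(t-s)M_s^jds-M_t^i+\int_0^t\sigma(U_s^i)dW_s^i .
\end{equation}
Here $M^i_t$ counts the spikes of neuron $i$, that is, the times $s\in(0,t]$ at which $U^i_{s-}$ reaches $1$. At each of them $U^i$ jumps to $0$. The limit equation is
\begin{equation}
\label{limit}
U_t=U_0+H(t)+\int_0^tb(U_s)ds+\int_0^tG(t-s)\E(M_s)ds-M_t+\int_0^t\sigma(U_s)dW_s,
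\end{equation}
where $M$ counts the spikes of $U$. It is understood that $s\mapsto\E(M_s)$ is integrable, so that the equation makes sense.

\begin{assumptions}
\label{ass}
We suppose throughout that
\begin{itemize}
\item $G$ and $H$ are continuously differentiable on $[0,\infty)$, with $G(0)=H(0)=0$;
\item $b$ and $\sigma$ are Lipschitz, and $\Lambda^{-1}\leq\sigma\leq\Lambda$ for some $\Lambda>0$;
\item $U_0<1$ almost surely.
\end{itemize}
\end{assumptions}

\begin{rem}[The assumptions]
These conditions follow from \cite[Assumptions 2.1]{IT}; the equality $H(0)=0$ is implicit there, as one sees by taking $t=0$ in \eqref{limit}. We have dropped all second derivatives, the condition $G'(0)=0$, the boundedness of $U_0$ and the decay condition on its law near the threshold.
\end{rem}

\begin{thm}
\label{thm:wp}
For every $T>0$, equation \eqref{limit} has a strong solution on $[0,T]$, and pathwise uniqueness holds.
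\end{thm}

Let $\mu\in\mathcal{P}(\mathcal{D}([0,T]))$ be the law of this solution, and let $\bar\mu_i^N:=\sum_{j=1}^Np_{ij}\delta_{U^j}$ be the empirical measure seen by neuron $i$.

\begin{thm}
\label{thm:conv}
For all weights, all $i\leq N$ and all measurable $F:\mathcal{D}([0,T])\to[-1,1]$,
\begin{equation}
\label{rate}
\E\big(\langle\bar\mu_i^N-\mu,F\rangle^2\big)\leq C\sum_{k\geq0}\frac{C^k}{k!}(P^k\eps)_i .
\end{equation}
Consequently, for every index $i$ such that
\begin{equation}
\label{cond}
\lim_{N\to\infty}(P^k\eps)_i=0\qquad\text{for each }k\geq0,
\end{equation}
we have
\begin{equation}
\label{conv}
\mathrm{Law}(\bar\mu_i^N)\Rightarrow\delta_\mu\qquad\text{in }\mathcal{P}(\mathcal{P}(\mathcal{D}([0,T])))\text{ as }N\to\infty .
\end{equation}
\end{thm}

The next statement is not used in the proofs of the two theorems. Its role is to show that \eqref{cond} cannot be weakened.

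\begin{prop}
\label{sharp}
Suppose that \eqref{cond} fails for some $i$, and let $b=0$, $\sigma=1$ and $U_0=0$. Then there are $T>0$ and smooth functions $G,H$, compactly supported in $(0,\infty)$, for which \eqref{conv} fails for this $i$. These data satisfy \cite[Assumptions 2.1]{IT}.
\end{prop}

\begin{rem}[Comparison with the original statement]
Theorem 2.4 of \cite{IT} asserts \eqref{conv} under the hypothesis
\begin{equation}
\label{old}
\lim_{N\to\infty}\sum_{j=1}^Np_{ij}^2=0\qquad\text{for each fixed }i.
\end{equation}
Since $\eps_i^2\leq\sum_jp_{ij}^2\leq\eps_i$, this is the case $k=0$ of \eqref{cond}. If the limit in \eqref{old} is uniform over $i\leq N$, then \eqref{cond} holds for every $i$, and the right-hand side of \eqref{rate} is at most $C\max_j\eps_j$. Without uniformity, \eqref{old} says nothing about neurons whose index grows with $N$, although these supply almost all the input of neuron $i$. The gap in \cite[Section 5.3]{IT} is that It\^o's formula is applied to particle $j$ with the generator associated with $\bar\mu_i^N$, whereas that particle is driven by $\bar\mu_j^N$.
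\end{rem}

\begin{example}
\label{ex}
(i) If $J_{ij}$ does not depend on $i$, then $P^k\eps=\eps$, so \eqref{cond} and \eqref{old} are equivalent. For $J_{ij}=1$ the bound \eqref{rate} is $C/N$.

(ii) If $J_{ij}=1/|i-j|$ for $j\neq i$ and $J_{ii}=0$, then $S_i^N\geq\log N$ for all $i\leq N$. Hence \eqref{cond} holds, and the bound \eqref{rate} is at most $C/\log N$.

(iii) Let $J_{jj}=0$ and $J_{j,j+1}=J_{j+1,j}=j$, and let all other weights equal $1$. Then $\eps_j\leq j/(N-1)$, so \eqref{old} holds. But $S_j^N\leq3N$, and so
\[
(P\eps)_1\geq\frac1{N-1}\sum_{j=2}^N\frac{j-1}{3N}=\frac16 .
\]
By Proposition \ref{sharp}, \eqref{old} does not imply \eqref{conv}.
\end{example}

The proof also gives propagation of chaos. By Example \ref{ex}(i), the following contains \cite[Corollary 2.7]{IT}.

\begin{cor}
\label{chaos}
If \eqref{cond} holds for $i=1,\dots,\ell$, then the law of $(U^1,\dots,U^\ell)$ converges to $\mu^{\otimes\ell}$ in total variation.
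\end{cor}

\section{Reformulation of the particle system \eqref{system}}
\label{sec:input}

An \emph{input} is a continuous adapted process $a=(a_t)_{t\in[0,T]}$. The \emph{neuron with input $a$} is the solution of
\begin{equation}
\label{neuron}
U_t=U_0+\int_0^t\big(b(U_s)+a_s\big)ds-M_t+\int_0^t\sigma(U_s)dW_s,
\end{equation}
where $M$ again counts the spikes of $U$. For $u\in\mathcal{D}([0,T])$ put
\[
m_t(u):=\sum_{0<s\leq t}\big(2|u_s-u_{s-}|-1\big)_+,\qquad n_t(u):=\int_0^tG'(t-s)m_s(u)ds .
\]
Then $M_t=m_t(U)$, and $|n_t|\leq Cm_t$ because $m_t$ is non-decreasing in $t$. As $G(0)=0$, Fubini's theorem gives $\int_0^tG(t-s)M_sds=\int_0^tn_s(U)ds$. Hence \eqref{system} and \eqref{limit} say that $U^i$ and $U$ are the neurons with respective inputs
\begin{equation}
\label{inputs}
a^i_t=H'(t)+\sum_{j=1}^Np_{ij}\,n_t(U^j)\qquad\text{and}\qquad a_t=H'(t)+\E\big(n_t(U)\big).
\end{equation}
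All we need to know about the spikes is the following.

\begin{lem}
\label{count}
For every input $a$, equation \eqref{neuron} has a pathwise unique strong solution, and
\begin{equation}
\label{spikes}
M_t\leq C+3\int_0^t|a_s|ds+Y_t,\qquad t\leq T,
\end{equation}
where $Y$ is a continuous martingale with $Y_0=0$ and $[Y]_T\leq9\Lambda^2T$. The system \eqref{system} also has a pathwise unique strong solution, and $\E((M_T^i)^2)\leq C$.
\end{lem}

\begin{proof}
Between spikes, \eqref{neuron} is an SDE with Lipschitz coefficients and a given forcing term. It is thus uniquely solvable up to the $k$th spike time $\tau_k$, for every $k$. The function $\varphi(x)=x_+^3$ is $\mathcal{C}^2$, and $\varphi(U)$ drops by $1$ at each spike. So for $t\leq\tau_k\wedge T$ It\^o's formula gives
\[
M_t+\varphi(U_t)=\varphi(U_0)+\int_0^t\Big(\varphi'(U_s)\big(b(U_s)+a_s\big)+\tfrac12\varphi''(U_s)\sigma^2(U_s)\Big)ds+Y_t,
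\]
with $Y_t=\int_0^t\varphi'(U_s)\sigma(U_s)dW_s$. Since $U\leq1$ and $\varphi$ vanishes on $(-\infty,0]$, we obtain \eqref{spikes} up to time $\tau_k\wedge T$. At that time its right-hand side is bounded in probability, uniformly in $k$, while $M_{\tau_k}=k$. Therefore $\PP(\tau_k\leq T)\to0$, which proves the first claim.

The system is constructed in the same way, with $\tau_k$ now the $k$th time at which some neuron spikes. By \eqref{inputs}, $|a_s^i|\leq C+C\sum_jp_{ij}M_s^j$. Squaring \eqref{spikes}, we find that the bounded function $e_k(t):=\max_i\E((M^i_{t\wedge\tau_k})^2)$ satisfies $e_k(t)\leq C+C\int_0^te_k(s)ds$. Hence $e_k(T)\leq C$. Since $\sum_iM^i_{\tau_k}\geq k$, we again have $\PP(\tau_k\leq T)\to0$, and the moment bound follows by monotone convergence.
\end{proof}

When $a$ is deterministic, this construction expresses $U$ as a measurable function of $(U_0,W)$. We then write $\mu_a$ for its law. In particular, neurons with the same deterministic input $a$, driven by independent copies of $(U_0,W)$, are independent with law $\mu_a$.

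\section{Proof of Theorem \ref{thm:wp}: Solving the limit equation \eqref{limit}}
\label{sec:wp}

Both theorems rest on the next lemma. In it the perturbations $\Delta^j$ may depend on the past of all the neurons in any way.

\begin{lem}[Key lemma]
\label{key}
Let $A>0$, and let $a\in\mathcal{C}([0,T])$ be deterministic with $\|a\|_\infty\leq A$. For $j\leq N$ let $U^j$ be the neuron driven by $(U_0^j,W^j)$ with some input $a+\Delta^j$, and set
\[
d_j(t):=\E\int_0^t|\Delta^j_s|^2ds .
\]
Let $t\leq T$, and let $F$ be a measurable function of the path on $[0,t]$ with $|F|\leq A(1+m_t)$. Then for every probability vector $(q_1,\dots,q_N)$,
\[
\E\bigg[\Big(\sum_jq_jF(U^j)-\langle\mu_a,F\rangle\Big)^2\bigg]\leq C_A\Big(\max_jq_j+\sum_jq_jd_j(t)\Big),
\]
where $C_A$ depends only on $A$, $T$ and the coefficients.
\end{lem}

We use the lemma first, and prove it in Section \ref{sec:key}.

\subsection{Proof of Theorem \ref{thm:wp}: Existence and uniqueness}
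Define a map $\Phi$ from $\mathcal{C}([0,T])$ to itself by
\[
\Phi(a)_t:=H'(t)+\langle\mu_a,n_t\rangle=H'(t)+\int_0^tG'(t-s)\langle\mu_a,m_s\rangle ds .
\]
By \eqref{inputs}, the solutions of \eqref{limit} are exactly the neurons whose input is a fixed point of $\Phi$. In view of Lemma \ref{count}, it is enough to show that $\Phi$ has exactly one fixed point.

Taking expectations in \eqref{spikes} gives $|\Phi(a)_t|\leq\beta+\beta\int_0^t|a_s|ds$ for a constant $\beta$ independent of $a$. Hence the closed set
\[
\mathcal{K}:=\{a\in\mathcal{C}([0,T]):|a_t|\leq\beta e^{\beta t}\text{ for all }t\leq T\}
\]
is stable under $\Phi$, and by Gronwall's lemma it contains every fixed point.

For $a,\tilde a\in\mathcal{K}$, apply Lemma \ref{key} with $\Delta^j=\tilde a-a$, $q_j=1/N$ and $F=n_t$. The variable being squared has mean $\Phi(\tilde a)_t-\Phi(a)_t$, so letting $N\to\infty$ yields
\[
|\Phi(\tilde a)_t-\Phi(a)_t|^2\leq C\int_0^t|\tilde a_s-a_s|^2ds .
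\]
By iteration, $\|\Phi^k(\tilde a)-\Phi^k(a)\|_\infty^2\leq\frac{(CT)^k}{k!}\|\tilde a-a\|_\infty^2$. Some power of $\Phi$ is thus a contraction of $\mathcal{K}$, and Banach's fixed point theorem concludes the proof.
\qed

\subsection{Proof of Lemma \ref{key}}
\label{sec:key}
For a non-empty set $I\subset\{1,\dots,N\}$, write $U^I=(U^j)_{j\in I}$ and
\[
\bar F_I:=\frac1{|I|}\sum_{j\in I}F(U^j)-\langle\mu_a,F\rangle .
\]

\vspace{0.2cm}
\noindent\textit{Step 1: Change of measure.}
We claim that if $\Psi$ is a measurable function of $|I|$ paths on $[0,t]$, bounded from below, then
\begin{equation}
\label{BD}
\E\big(\Psi(U^I)\big)\leq\log\big\langle\mu_a^{\otimes I},e^\Psi\big\rangle+\frac{\Lambda^2}2\sum_{j\in I}d_j(t).
\end{equation}
By monotone convergence we may take $\Psi$ bounded. Suppose first that the $\Delta^j$ are bounded too, and set
\[
L:=\sum_{j\in I}\int_0^\cdot\frac{\Delta_s^j}{\sigma(U_s^j)}dW_s^j,\qquad d\QQ:=\exp\big(-L_t-\tfrac12[L]_t\big)d\PP .
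\]
The probability $\QQ$ agrees with $\PP$ on $\mathcal{F}_0$. By Girsanov's theorem, under $\QQ$ the processes $B^j=W^j+\int_0^\cdot\Delta_s^j/\sigma(U_s^j)\,ds$, $j\in I$, are independent Brownian motions on $[0,t]$, independent of $\mathcal{F}_0$. Moreover $U^j$ is the neuron with input $a$ driven by $(U_0^j,B^j)$. So on $[0,t]$ the law of $U^I$ under $\QQ$ is $\mu_a^{\otimes I}$, and Jensen's inequality gives
\[
\log\big\langle\mu_a^{\otimes I},e^\Psi\big\rangle=\log\E\exp\big(\Psi(U^I)-L_t-\tfrac12[L]_t\big)\geq\E\big(\Psi(U^I)\big)-\tfrac12\E\big([L]_t\big).
\]
This implies \eqref{BD}, because $\sigma\geq\Lambda^{-1}$.

In general, truncate the $\Delta^j$ at $\pm R$, which does not increase $d_j(t)$. By pathwise uniqueness the neurons are unchanged until the first time some $|\Delta^j|$ reaches $R$. The probability that this happens by time $T$ tends to $0$ as $R\to\infty$, so \eqref{BD} passes to the limit.

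\vspace{0.2cm}
\noindent\textit{Step 2: Equal weights.}
For the neuron with input $a$, \eqref{spikes} gives $M_T\leq C+3AT+Y_T$, and the exponential martingale inequality gives $\PP(Y_T\geq y)\leq e^{-y^2/(18\Lambda^2T)}$. Hence there is $K$, depending only on $A$, $T$ and the coefficients, such that $\mu_a(|F|\geq y)\leq2e^{-y^2/K}$ for all $y\geq0$.

We now use Hoeffding's inequality in its sub-Gaussian form \cite[Propositions 2.5.2 and 2.6.1, Lemma 2.6.8]{V}: there is a universal constant $c_0$ such that, if $X_1,\dots,X_\ell$ are i.i.d.\ and $\PP(|X_1|\geq y)\leq2e^{-y^2/K}$ for all $y\geq0$, then their average $\bar X$ satisfies
\[
\E\exp\Big(\frac{\ell\,(\bar X-\E X_1)^2}{c_0K}\Big)\leq2 .
\]
Choose $\Psi$ so that $\Psi(U^I)=|I|\bar F_I^2/(c_0K)$. The logarithm in \eqref{BD} is then at most $\log2$, and we obtain
\begin{equation}
\label{equal}
|I|\,\E(\bar F_I^2)\leq C_A\Big(1+\sum_{j\in I}d_j(t)\Big).
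\end{equation}

\vspace{0.2cm}
\noindent\textit{Step 3: General weights.}
Let $q^*=\max_jq_j$, and let $I_r=\{j:q_j>r\}$ for $0\leq r<q^*$. The set of $r$ for which $j\in I_r$ has length $q_j$. It follows that $|I_r|dr$ is a probability measure on $[0,q^*)$, and that
\[
\sum_jq_jF(U^j)-\langle\mu_a,F\rangle=\int_0^{q^*}\bar F_{I_r}\,|I_r|dr .
\]
By Jensen's inequality and \eqref{equal}, the second moment of this variable is at most
\[
\int_0^{q^*}\E(\bar F_{I_r}^2)\,|I_r|dr\leq C_A\int_0^{q^*}\Big(1+\sum_{j\in I_r}d_j(t)\Big)dr=C_A\Big(q^*+\sum_jq_jd_j(t)\Big),
\]
as required.
\qed

\section{Proof of Theorem \ref{thm:conv}: The mean-field limit}
\label{sec:conv}

\subsection{Proof of Theorem \ref{thm:conv}}
Let $a$ be the fixed point of $\Phi$, so that $\mu=\mu_a$. By \eqref{inputs}, particle $i$ is the neuron with input $a+\Delta^i$, where
\[
\Delta_t^i=\sum_jp_{ij}\,n_t(U^j)-\langle\mu,n_t\rangle .
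\]
The vector $d(t)=(d_i(t))_{i\leq N}$ is bounded on $[0,T]$ by Lemma \ref{count}. Put $v(t):=\eps+Pd(t)$. Lemma \ref{key}, with $q_j=p_{ij}$ and $F=n_t$, says that $\E(|\Delta_t^i|^2)\leq Cv_i(t)$. Therefore
\begin{equation}
\label{loop}
d(t)\leq C\int_0^tv(s)ds,\qquad\text{and so}\qquad v(t)\leq\eps+C\int_0^tPv(s)ds .
\end{equation}
As $P$ has non-negative entries, we may iterate the last inequality to get $v(t)\leq e^{CtP}\eps$. A second application of Lemma \ref{key}, now to any measurable $F$ with $|F|\leq1$, gives
\[
\E\big(\langle\bar\mu_i^N-\mu,F\rangle^2\big)\leq Cv_i(T)\leq C\big(e^{CTP}\eps\big)_i,
\]
which is \eqref{rate}.

Under \eqref{cond} this bound tends to $0$ by dominated convergence, since $0\leq(P^k\eps)_i\leq1$. The weak topology has a base of neighborhoods of $\mu$ each defined by finitely many bounded continuous functions. Hence $\bar\mu_i^N\to\mu$ in probability, and \eqref{conv} follows.
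\qed

\subsection{Proof of Corollary \ref{chaos}}
By \eqref{loop}, $d_j(T)\leq CT(e^{CTP}\eps)_j\to0$ for $j\leq\ell$. Let $\psi$ be measurable with $|\psi|\leq1$ and $\langle\mu^{\otimes\ell},\psi\rangle=0$, and let $0<\theta\leq1$. Apply \eqref{BD} to $\Psi=\pm\theta\psi$. Since $e^x\leq1+x+x^2$ for $|x|\leq1$, we get
\[
\big|\E\big(\psi(U^1,\dots,U^\ell)\big)\big|\leq\theta+\frac{\Lambda^2}{2\theta}\sum_{j\leq\ell}d_j(T).
\]
Take the supremum over $\psi$, let $N\to\infty$, and then let $\theta\to0$.
\qed

\subsection{Proof of Proposition \ref{sharp}}
Fix $k\geq0$ and $\eta>0$ such that $(P^k\eps)_i\geq\eta$ for infinitely many $N$, and consider only these $N$. Note that $m_T$ is continuous on $\mathcal{D}([0,T])$. Indeed it is invariant under time changes, and it is continuous for the uniform norm because a c\`adl\`ag path has finitely many jumps larger than $1/4$.

If $k=0$, take $G=H=0$, $T=1$ and $F=m_T\wedge1$. The particles are independent with law $\mu$, so the variance of $\langle\bar\mu_i^N,F\rangle$ is at least $\eta^2\mathrm{Var}_\mu(F)>0$, and \eqref{conv} fails.

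Now let $k\geq1$. We shall balance a strong excitation by a deterministic inhibition. The balance breaks down at a neuron dominated by one synapse, and the excess of spikes reaches $\bar\mu_i^N$ in $k$ steps.

\vspace{0.2cm}
\noindent\textit{Step 1: The coefficients.}
Let $T=2k$, and let $g$ be a smooth probability density on $\R$ supported in $[1,2]$. The neuron with input $0$ has $M_t=\lfloor\max_{s\leq t}W_s\rfloor$; call its mean $h(t)$. For $\lambda>0$ to be chosen, set
\[
G:=\lambda g,\qquad H(t):=-\lambda\int_0^Tg(t-s)h(s)ds .
\]
That neuron then solves \eqref{limit}, so $\langle\mu,m_T\rangle=h(T)$ for every $\lambda$. In the network, $U_t^j\leq1$ gives
\begin{equation}
\label{lower}
M_t^j\geq W_t^j-1+\lambda\int_0^tg(t-s)\Big(\sum_lp_{jl}M_s^l-h(s)\Big)ds,\qquad t\leq T .
\end{equation}

\vspace{0.2cm}
\noindent\textit{Step 2: An excess of spikes.}
All inputs vanish on $[0,1]$. Hence the variables $\xi^l:=\int_0^1g(2-s)M_s^lds$ have a common law, which does not depend on $N$ or $\lambda$, and they are non-negative and unbounded. The function $\phi(x):=\E((x\xi^1-h(1))_+)$ is therefore convex and non-decreasing, with $\phi(\eta)>0$. Take $t=2$ in \eqref{lower}, and keep only one index $l$, with $p_{jl}=\eps_j$. This gives $M_2^j+1+|W_2^j|\geq\lambda(\eps_j\xi^l-h(1))_+$, whence
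\[
\E(M_2^j)\geq\lambda\phi(\eps_j)-3 .
\]

\vspace{0.2cm}
\noindent\textit{Step 3: Propagation.}
For $1\leq r\leq k$ put $y_r:=\sum_j(P^{k+1-r})_{ij}\E(M_{2r}^j)$. Step 2 and Jensen's inequality give $y_1\geq\lambda\phi(\eta)-3$. For $r<k$ and $t=2r+2$, only times $s\geq2r$ contribute to \eqref{lower}, so taking expectations gives
\[
y_{r+1}\geq\lambda\big(y_r-h(T)\big)-1 .
\]
Choose $\lambda\geq h(T)+2$ such that $\lambda\phi(\eta)\geq h(T)+4$. By induction, $y_k\geq h(T)+1$.

On the other hand, the moment bound in Lemma \ref{count} shows that for every $R>0$,
\[
y_k=\E\langle\bar\mu_i^N,m_T\rangle\leq\E\langle\bar\mu_i^N,m_T\wedge R\rangle+C/R .
\]
If \eqref{conv} held, we would get $\limsup_Ny_k\leq\langle\mu,m_T\rangle=h(T)$, a contradiction.
\qed

\section{Conclusion}
\label{sec:end}

Two features of the model drive the argument. The kernel $G$ turns the interaction into a drift, which the non-degenerate noise can absorb, and the number of spikes has Gaussian tails. No regularity of the hitting times is needed. Condition \eqref{cond} also has a simple meaning: a walk that starts at neuron $i$ and follows synapses backwards for any fixed number of steps should be unlikely to end at a neuron that gives a non-negligible weight to a single synapse.

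The method does not apply to instantaneous transmission, where the interaction is no longer a drift. Its constants also grow with $T$, so estimates uniform in time would require further ideas.

\end{document}
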